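\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\md}{\mbox{-}\mathrm{mod}}
\newcommand{\ind}{\mbox{-}\mathrm{ind}}
\newcommand{\tlf}{^{\tau\text{-}\mathrm{lf}}}
\newcommand{\dimv}{\underline{\mathrm{dim}}}
\newcommand{\rkv}{\underline{\mathrm{rank}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\id}{inj.dim}

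\begin{document}

\title[Induction, restriction and folding]{Induction, restriction and folding of root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a cyclic $p$-group act on a finite acyclic quiver, and let the ground field have characteristic $p$. Under a condition on stabilizers, Chen and Wang proved that induction to the skew group algebra categorifies the folding projection, with values in the $\tau$-locally free modules over an algebra of Geiss, Leclerc and Schr\"oer. We give a short proof. The Morita equivalence is written down directly. Since induction and restriction are adjoint on both sides, both commute with the Auslander-Reiten translation on modules of projective dimension at most one. In the Dynkin cases, this reduces everything to indecomposable projective modules, and the analogue of Gabriel's theorem for these algebras becomes a consequence instead of an ingredient. We also give a short proof of the accompanying results on skew group categories.
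\end{abstract}

\maketitle

\section{Introduction}

\subsection{The background}

Let a finite group $G$ act on a finite acyclic quiver $\Delta$. Folding \cite{St, Lus} attaches to this action a Cartan triple $(C,D,\Omega)$, consisting of a symmetrizable Cartan matrix indexed by $\Delta_0/G$, a symmetrizer and an orientation. Sending each vertex to its orbit defines the \emph{folding projection}
$$\f\colon \Z\Delta_0\longrightarrow \Z(\Delta_0/G)$$
between the root lattices. Its source receives the dimension vectors of modules over the path algebra $\K\Delta$. Its target receives the rank vectors of locally free modules over the algebra $H=H(C,D,\Omega)$ of Geiss, Leclerc and Schr\"oer \cite{GLS}.

Chen and Wang \cite{CW} lift $\f$ to a functor when $G$ is a cyclic $p$-group and ${\rm char}(\K)=p$. Their proof has three stages. First, they describe skew group categories of free EI categories, by means of a unique factorization property and a universal property. Secondly, they combine this description with the isomorphism theorem in \cite{CW20} to obtain a Morita equivalence between $\K\Delta\#G$ and $H$. Thirdly, they study induced modules through transposes and crossed products. In the Dynkin cases, they also invoke the classification of $\tau$-locally free modules \cite[Theorem~1.3]{GLS} and the folding of roots \cite[Proposition~15]{Hu}. The Morita equivalence is later used for preprojective algebras in \cite{CW24}.

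The aim of this paper is to prove their results by a shorter route. From representation theory we assume only Gabriel's theorem and the basic properties of the Auslander-Reiten translation. No result of \cite{CW, CW20, GLS, Hu} is used in the proofs.

\subsection{The main results}

We keep the lettering of \cite{CW}; all the terms are defined in the text. The central statement is Theorem~C.

\vskip 5pt
\noindent{\bf Theorem A.}\; \emph{If $G$ acts on a finite EI quiver $(Q,U)$ with quotient $(\overline Q,\overline U)$, then the categories $\C(\overline Q,\overline U)$ and $\C(Q,U)\rtimes G$ are equivalent.}
\vskip 5pt

The next two results involve the conditions $(\dagger1)$-$(\dagger3)$ of Subsection~\ref{subsec:Cartan}. They hold whenever $G$ is cyclic and the stabilizers satisfy $G_\alpha=G_{s(\alpha)}\cap G_{t(\alpha)}$ for all arrows $\alpha$.

\vskip 5pt
\noindent{\bf Theorem B.}\; \emph{Let the $G$-action on $\Delta$ satisfy $(\dagger1)$-$(\dagger3)$.
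\begin{enumerate}
\item The skew group category $\mathcal P_\Delta\rtimes G$ of the path category is equivalent to the EI category $\C(C,D,\Omega)$ of Cartan type.
\item If ${\rm char}(\K)=p>0$ and $G$ is a $p$-group, then there is a $\K$-linear equivalence $\Psi\colon \K\Delta\#G\md\rightarrow H\md$.
\end{enumerate}}
\vskip 5pt

Write $\Theta$ for the induction functor $\K\Delta\md\rightarrow \K\Delta\#G\md$ followed by $\Psi$. Below, `ind' stands for isomorphism classes of indecomposable modules, `$\tau$-lf' for $\tau$-locally free, and $\Phi^+$ for positive roots.

\vskip 5pt
\noindent{\bf Theorem C.}\; \emph{Under the assumptions of Theorem~B(2), the left square below is well defined and commutes.
\[
\xymatrix{
\K\Delta\md \ar[r]^-{\Theta}\ar[d]_-{\dimv} & H\md\tlf \ar[d]^-{\rkv} &
\K\Delta\ind \ar[r]^-{\Theta}\ar[d]_-{\dimv} & H\ind\tlf \ar[d]^-{\rkv}\\
\Z\Delta_0\ar[r]^-{\f} & \Z(\Delta_0/G) &
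\Phi^+(\Delta)\ar[r]^-{\f} & \Phi^+(C)
}
\]
If $\Delta$ is of Dynkin type, it restricts to the right square. In that square the vertical maps are bijective, and $\Theta$ induces a bijection $\K\Delta\ind/G\rightarrow H\ind\tlf$.}
\vskip 5pt

For cyclic $G$, this is \cite[Theorem~C and Proposition~7.9]{CW}. The supplement on endomorphism algebras in \cite[Theorem~7.8]{CW} is Proposition~\ref{prop:end} below; we do not need it for Theorem~C.

The proof of Theorem~C runs as follows. A $\K\Delta\#G$-module is determined by its values on representatives of the orbits of vertices and arrows. By the identity $(\xi-1)^{p^r}=\xi^{p^r}-1$, these values form precisely an $H$-module. Next, one adjunction argument shows that $\Theta$ commutes with $\tau^{\pm1}$, and that restriction commutes with $\tau$ on locally free modules. Now let $\Delta$ be of Dynkin type. The first fact gives
$$\Theta(\tau^{-k}\K\Delta e_v)\simeq \tau^{-k}He_i \qquad (v\in i),$$
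so that $\Theta$ preserves indecomposability. The second fact shows that a power of $\tau$ kills any $\tau$-locally free module, so that the indecomposable ones are all of this form.

Several ingredients have precedents. The reduction to orbit representatives is familiar when $|G|$ is invertible \cite{RR, Dem}. Our proof of Theorem~A is a set-theoretic version of the fact that a skew group algebra of a tensor algebra is a tensor algebra; see \cite[Section~3]{CW24}. The compatibility of $\tau$ with induction appears in \cite[Lemma~4.2]{RR} and \cite[Lemma~7.3]{CW}, and both induction and restriction are studied from this viewpoint in \cite{KKKMM}. Classifying modules by moving them to projective ones goes back to \cite{BGP}, and is also the strategy of \cite{GLS}. Coulembier and Heng \cite{CH} obtain $\tau$-stable subcategories from actions of finite tensor categories, and in this way describe the $\tau$-locally free modules over certain algebras $H$ of Dynkin type. What we contribute is the direct argument above, which takes the place of the EI categories, the crossed products and the appeal to \cite[Theorem~1.3]{GLS} in the proof of Theorem~C.

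\subsection{The structure}

Section~2 proves Theorem~A, Section~3 proves Theorem~B, and Section~4 proves Theorem~C and ends with an example. The proof of Theorem~C uses from Section~2 only the notation in Subsection~\ref{subsec:choice}.

Groups and quivers are finite, and paths are composed from right to left. Algebras are finite dimensional over a field $\K$, and modules are finite dimensional left modules. We write $(-)^*$ for the $\K$-dual.

\section{The quotient EI quiver}

In this section, we identify a skeleton of the skew group category by sorting its morphisms according to their length.

\subsection{Orbit representatives}\label{subsec:choice}

Let $G$ act on an acyclic quiver $Q$, and let $\overline Q=Q/G$ be the quiver of orbits. The maximal length of a path ending at a vertex is constant on orbits and increases strictly along arrows. Hence $\overline Q$ is acyclic; in particular, no arrow of $Q$ joins two vertices in one orbit.

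For each vertex $i$ of $\overline Q$, choose $v_i\in i$. For each arrow $a\colon j\rightarrow i$ of $\overline Q$, choose $\alpha_a\in a$ and $g_a\in G$ such that
$$\alpha_a\colon g_a(v_j)\longrightarrow v_i.$$
Denote by $G_i$ and $G_a$ the stabilizers of $v_i$ and $\alpha_a$. Then $G_a\subseteq G_i$ and $g_a^{-1}G_ag_a\subseteq G_j$.

\subsection{An equivalence of categories}

A \emph{finite EI quiver} $(Q,U)$ \cite{Li} is an acyclic quiver with a finite group $U(v)$ at each vertex and a nonempty finite $(U(t\alpha),U(s\alpha))$-biset $U(\alpha)$ at each arrow. The category $\C(Q,U)$ has the vertices as objects. Its morphisms of \emph{length} zero form the groups $U(v)$. Those of length $n\geq1$ form the disjoint union, over all paths $\alpha_n\cdots\alpha_1$, of the biset products
$$U(\alpha_n)\times_{U(s\alpha_n)}\cdots\times_{U(s\alpha_2)}U(\alpha_1).$$
Composition is concatenation.

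A $G$-action on $(Q,U)$ is an action on $Q$, lifted to an action by group isomorphisms $U(v)\rightarrow U(g(v))$ and by compatible biset isomorphisms $U(\alpha)\rightarrow U(g(\alpha))$. Then $G$ acts on $\C=\C(Q,U)$. The \emph{skew group category} $\C\rtimes G$ has the objects of $\C$. A morphism $v\rightarrow w$ in it is a pair $(x,g)$ with $x\colon g(v)\rightarrow w$ in $\C$, and
$$(y,h)\circ(x,g)=(y\circ h(x),hg).$$

The \emph{quotient} $(\overline Q,\overline U)$ is defined in \cite[Subsection~5.1]{CW} by
$$\overline U(i)=U(v_i)\rtimes G_i,\qquad \overline U(a)=U(\alpha_a)\times(G_i\times_{G_a}G_j)$$
for $a\colon j\rightarrow i$, where $G_a$ acts on $G_j$ through $k\mapsto g_a^{-1}kg_a$. Fix representatives $h_r$ for the cosets in $G_i/G_a$, so that each element of $\overline U(a)$ has a unique expression $(u,(h_r,k))$. The biset structure is
\begin{align}
(u,(h_r,k)).(x,g)&=(u.(g_ak)(x),\,(h_r,kg)),\label{equ:right}\\
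(y,h).(u,(h_r,k))&=(h_s^{-1}(y).k'(u),\,(h_s,g_a^{-1}k'g_ak)),\label{equ:left}
\end{align}
where $hh_r=h_sk'$ with $k'\in G_a$.

\begin{thm}\label{thm:A}
The category $\C(\overline Q,\overline U)$ is isomorphic to the full subcategory $\D$ of $\C\rtimes G$ on the objects $v_i$, and $\D$ is equivalent to $\C\rtimes G$.
\end{thm}

\begin{proof}
The second assertion holds because $({\rm Id},g)\colon v\rightarrow g(v)$ is invertible. Give $(x,g)$ the length of $x$. The morphisms of length zero are the isomorphisms, and in $\D$ they form the groups $\Aut(v_i)=\overline U(i)$.

A morphism $v_j\rightarrow v_i$ of length one is a pair $(x,g)$ with $x\in U(\alpha)$ for an arrow $\alpha\colon g(v_j)\rightarrow v_i$. We have $\alpha=h_r(\alpha_a)$ for unique $a$ and $r$. Then $g=h_rg_ak$ and $x=h_r(u)$ for unique $k\in G_j$ and $u\in U(\alpha_a)$. So
$$(u,(h_r,k))\longmapsto (h_r(u),h_rg_ak)$$
is a bijection from $\bigsqcup_{a\colon j\rightarrow i}\overline U(a)$ onto the set of these morphisms. It turns (\ref{equ:right}) and (\ref{equ:left}) into composition, since
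\begin{align*}
(h_r(u),h_rg_ak)\circ(x,g)&=\big(h_r(u.(g_ak)(x)),\;h_rg_a\,kg\big),\\
(y,h)\circ(h_r(u),h_rg_ak)&=\big(h_s(h_s^{-1}(y).k'(u)),\;h_sg_a\,(g_a^{-1}k'g_ak)\big).
\end{align*}
We obtain a length-preserving functor $\C(\overline Q,\overline U)\rightarrow\D$, which is bijective on objects and on morphisms of length at most one.

By the definition of biset products, $\C$ has the following property: a morphism of length $n\geq2$ factors as $y\circ x$ with $y$ of length one, and any other such factorization is $(y\circ\theta^{-1})\circ(\theta\circ x)$ for an isomorphism $\theta$. The property passes to $\C\rtimes G$. Indeed, $\theta=({\rm Id},h)$ changes a factorization $(y,h)\circ(x,h^{-1}g)$ into $(y,1)\circ(h(x),g)$, and the factorizations of $(z,g)$ of the latter form are just the factorizations of $z$ in $\C$. It then passes to the equivalent subcategory $\D$. Writing $\Hom^n$ for morphisms of length $n$, we conclude that composition gives a bijection
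$$\bigsqcup_l \Hom^1_\D(v_l,v_i)\times_{\Aut(v_l)}\Hom^{n-1}_\D(v_j,v_l)\longrightarrow \Hom^n_\D(v_j,v_i).$$
The same recursion holds in $\C(\overline Q,\overline U)$. By induction, our functor is bijective in each length.
\end{proof}

\section{Categories and algebras associated to Cartan triples}

In this section, $G$ acts on an acyclic quiver $\Delta$, and the notation of Subsection~\ref{subsec:choice} is applied to $Q=\Delta$. We prove the two parts of Theorem~B independently of each other.

\subsection{The Cartan triple}\label{subsec:Cartan}

We impose the conditions of \cite[Subsection~6.2]{CW}.
\begin{enumerate}
\item[$(\dagger1)$] The stabilizer of each vertex $v$ is cyclic of order $c_v$, with a chosen generator $\xi_v$.
\item[$(\dagger2)$] If $\alpha\colon v\rightarrow w$ is an arrow and $d=\gcd(c_v,c_w)$, then $\xi_v^{c_v/d}=\xi_w^{c_w/d}\in G_\alpha$.
\item[$(\dagger3)$] We have $\xi_{g(v)}=g\xi_vg^{-1}$ for all $g$ and $v$.
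\end{enumerate}
If $G=\langle\sigma\rangle$ and $G_\alpha=G_{s(\alpha)}\cap G_{t(\alpha)}$ for all $\alpha$, they hold with $\xi_v=\sigma^{|G|/c_v}$, both powers in $(\dagger2)$ being $\sigma^{|G|/d}$.

Put $\xi_i=\xi_{v_i}$, $c_i=|G_i|=|G|/|i|$ and $d_{ij}=\gcd(c_i,c_j)$. For an arrow $a\colon j\rightarrow i$, the order of $G_a$ divides $d_{ij}$. So $(\dagger2)$ and $(\dagger3)$ give
\begin{equation}\label{equ:stab}
G_a=\langle \xi_i^{c_i/d_{ij}}\rangle,\qquad g_a^{-1}\xi_i^{c_i/d_{ij}}g_a=\xi_j^{c_j/d_{ij}}.
\end{equation}

Let $N_{ij}$ count the arrows of $\Delta$ between two different orbits $i$ and $j$. The Cartan matrix $C$ has entries $c_{ii}=2$ and $c_{ij}=-N_{ij}/|j|$, the symmetrizer is $D={\rm diag}(c_i)$, and $\Omega$ is the orientation of $\overline\Delta$. If $m>0$ arrows join $i$ and $j$ in $\overline\Delta$, then $N_{ij}=m|G|/d_{ij}$ by (\ref{equ:stab}). Hence $c_{ij}=-mc_j/d_{ij}$ and $m=\gcd(c_{ij},c_{ji})$. Thus $\overline\Delta$ is the loop-free quiver attached to $(C,\Omega)$ in \cite[Section~1.4]{GLS}, and the definitions in \cite{GLS, CW20} read as follows.

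The algebra $H=H(C,D,\Omega)$ is given by $\overline\Delta$ with a loop $\varepsilon_i$ added at each vertex, subject to
\begin{equation}\label{equ:H}
\varepsilon_i^{c_i}=0,\qquad \varepsilon_i^{c_i/d_{ij}}a=a\,\varepsilon_j^{c_j/d_{ij}}\quad (a\colon j\rightarrow i).
\end{equation}
Since $\overline\Delta$ is acyclic, $e_iHe_i=\K[\varepsilon_i]/(\varepsilon_i^{c_i})$. In particular, the $He_i$ are the indecomposable projective $H$-modules.

The category $\C(C,D,\Omega)$ is $\C(\overline\Delta,V)$, where $V(i)=\langle\eta_i\rangle$ is cyclic of order $c_i$, and $V(a)$ is the quotient of $V(i)\times V(j)$ by the identifications $(x\eta_i^{c_i/d_{ij}},y)=(x,\eta_j^{c_j/d_{ij}}y)$.

\begin{proof}[Proof of Theorem~B(1)]
The path category $\mathcal P_\Delta$ is $\C(\Delta,U)$, with all $U(v)$ and $U(\alpha)$ singletons. Here $\overline U(i)=G_i$ and $\overline U(a)=G_i\times_{G_a}G_j$. By (\ref{equ:stab}), the assignment $\xi_i\mapsto\eta_i$ identifies $(\overline\Delta,\overline U)$ with $(\overline\Delta,V)$. Now apply Theorem~\ref{thm:A}.
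\end{proof}

\subsection{The Morita equivalence}

From now on, ${\rm char}(\K)=p>0$ and $G$ is a $p$-group. Set $A=\K\Delta$ and
$$B=A\#G=\bigoplus_{g\in G}Ag,\qquad gx=g(x)g\quad (x\in A).$$
So a $B$-module is a representation $X=\bigoplus_v e_vX$ of $\Delta$ with a linear $G$-action such that $ge_v=e_{g(v)}g$ and $g\alpha=g(\alpha)g$ on $X$.

\begin{thm}\label{thm:Morita}
There is an equivalence $\Psi\colon B\md\rightarrow H\md$ such that
\begin{equation}\label{equ:Psi}
e_i\Psi(X)=e_{v_i}X,\quad\mbox{with $\varepsilon_i$ acting as $\xi_i-1$},
\end{equation}
and such that each arrow $a$ acts as $\alpha_ag_a$.
\end{thm}

\begin{proof}
We have $(1+\varepsilon_i)^q=1+\varepsilon_i^q$ for any power $q$ of $p$. So the substitution $\xi_i=1+\varepsilon_i$ identifies $e_iHe_i$ with $\K G_i$, and turns the second relation in (\ref{equ:H}) into $\xi_i^{c_i/d_{ij}}a=a\,\xi_j^{c_j/d_{ij}}$. By (\ref{equ:stab}), an $H$-module is therefore a family of $\K G_i$-modules $Y_i$ with linear maps $a\colon Y_j\rightarrow Y_i$ satisfying
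\begin{equation}\label{equ:equiv}
k\,a=a\,(g_a^{-1}kg_a)\qquad (k\in G_a).
\end{equation}
As $G_a$ commutes with $\alpha_a$ in $B$, the element $\alpha_ag_a$ satisfies (\ref{equ:equiv}). Thus $\Psi$ is well defined.

Conversely, given an $H$-module $Y$, put
$$\widetilde Y=\bigoplus_i \K G\otimes_{\K G_i}Y_i,\qquad e_{g(v_i)}\widetilde Y=g\otimes Y_i.$$
Each arrow of $\Delta$ is $h(\alpha_a)$ for a unique $a$ and a unique coset $hG_a$. Let it act by
$$hg_a\otimes y\longmapsto h\otimes ay\qquad (y\in Y_j).$$
Condition (\ref{equ:equiv}) says that this map depends only on $hG_a$. The rule is compatible with left multiplication by $G$, so $\widetilde Y$ is a $B$-module, and clearly $\Psi(\widetilde Y)\simeq Y$. If $Y=\Psi(X)$, then $g\otimes y\mapsto gy$ is a $G$-linear map $\widetilde Y\rightarrow X$, bijective at each vertex. It respects arrows, because $h(\alpha_a)hg_a=h\alpha_ag_a$ in $B$. Both isomorphisms are natural.
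\end{proof}

\begin{rem}
The only property of the equivalence $\Psi$ used below is (\ref{equ:Psi}). The equivalence in \cite[Subsection~7.2]{CW} has this property by construction, so our arguments apply to it as well.
\end{rem}

\section{Induced modules and folding}

In this section, we keep the assumptions of Theorem~\ref{thm:Morita} and prove Theorem~C.

\subsection{Two-sided adjoints}

We use the following standard facts on the Auslander-Reiten translations $\tau$ and $\tau^{-1}={\rm Tr}(-)^*$; see \cite[IV]{ARS}. Let $M$ be indecomposable. Then $\tau M=0$ if $M$ is projective; otherwise $\tau M$ is indecomposable and $\tau^{-1}\tau M\simeq M$. The dual statement holds for $\tau^{-1}$. For arbitrary $M$, there are isomorphisms, natural in $N$,
\begin{equation}\label{equ:AR}
\begin{aligned}
\Hom(N,\tau M)&\simeq\Ext^1(M,N)^* &&\mbox{if } \pd M\leq1,\\
\Hom(\tau^{-1}M,N)&\simeq\Ext^1(N,M)^* &&\mbox{if } \id M\leq1.
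\end{aligned}
\end{equation}
For the first one, apply $\Hom(N,-)$ to the defining sequence $0\rightarrow\tau M\rightarrow\nu P_1\rightarrow\nu P_0$, and use $\Hom(N,\nu P)\simeq\Hom(P,N)^*$. The second one is dual.

\begin{lem}\label{lem:tau}
Let $F$ be a $\K$-linear functor between the module categories of two algebras, and let $F'$ be both left and right adjoint to $F$.
\begin{enumerate}
\item If $\pd M\leq1$, then $\pd FM\leq 1$ and $\tau FM\simeq F\tau M$.
\item If $\id M\leq1$, then $\id FM\leq 1$ and $\tau^{-1}FM\simeq F\tau^{-1}M$.
\end{enumerate}
\end{lem}

\begin{proof}
Having adjoints on both sides, $F$ and $F'$ are exact. Hence they preserve projective modules and injective modules, and the adjunctions extend to $\Ext^1$. In (1), we get $\pd FM\leq1$, and (\ref{equ:AR}) yields natural isomorphisms
\begin{align*}
\Hom(N,\tau FM)&\simeq\Ext^1(FM,N)^*\simeq\Ext^1(M,F'N)^*\\
&\simeq\Hom(F'N,\tau M)\simeq\Hom(N,F\tau M).
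\end{align*}
Yoneda's lemma gives (1), and (2) is dual.
\end{proof}

The induced module $B\otimes_AM=\bigoplus_{g\in G}g\otimes M$ is the module written $M\#G$ in \cite{CW}. It is also coinduced, by the natural $B$-linear isomorphism
$$\Hom_A(B,M)\longrightarrow B\otimes_AM,\qquad \phi\longmapsto\sum_{g\in G}g\otimes\phi(g^{-1}).$$
So induction is adjoint to restriction on both sides. Define
$$\Theta=\Psi\circ(B\otimes_A-)\colon A\md\longrightarrow H\md,$$
and let $R\colon H\md\rightarrow A\md$ be a quasi-inverse of $\Psi$ followed by restriction. Then Lemma~\ref{lem:tau} applies to both $\Theta$ and $R$. Neither functor kills a nonzero module. Since $A$ is hereditary, every $A$-module $M$ satisfies
\begin{equation}\label{equ:tau}
\pd\Theta(M)\leq1\quad\mbox{and}\quad \tau^k\Theta(M)\simeq\Theta(\tau^kM)\quad (k\in\Z).
\end{equation}

\subsection{The folding projection and categorification}

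Denote by $\gamma_v$ and $E_i$ the standard bases of $\Z\Delta_0$ and $\Z(\Delta_0/G)$, so that $\f(\gamma_v)=E_i$ for $v\in i$. An $H$-module $Y$ is \emph{locally free} if each $e_iY$ is free over $e_iHe_i$, say of rank $n_i$; then $\rkv\, Y=\sum_i n_iE_i$. It is \emph{$\tau$-locally free} if $\tau^kY$ is locally free for all $k\in\Z$.

\begin{thm}\label{thm:cat}
For each $A$-module $M$, the module $\Theta(M)$ is $\tau$-locally free, and $\rkv\,\Theta(M)=\f(\dimv\, M)$.
\end{thm}

\begin{proof}
By (\ref{equ:Psi}), we have
$$e_i\Theta(M)=\bigoplus_{g\in G}g\otimes e_{g^{-1}(v_i)}M.$$
The group $G_i$ permutes these summands freely, and its orbits $G_ig$ correspond bijectively to the vertices $g^{-1}(v_i)$ in $i$. So $e_i\Theta(M)$ is free over $\K G_i=e_iHe_i$, of rank $\sum_{v\in i}\dim e_vM$. By (\ref{equ:tau}), each $\tau^k\Theta(M)$ is locally free as well.
\end{proof}

Assume now that $\Delta$ is of Dynkin type, that is, its components are of type $ADE$. The symmetric form on $\Z\Delta_0$ is given by $(\gamma_v,\gamma_v)=2$ and, for $u\neq v$, by minus the number of arrows joining $u$ and $v$. It is positive definite. The roots are the vectors $\beta$ with $(\beta,\beta)=2$, and each of them is positive or negative. The Weyl group $W(C)$ is generated by the reflections $r_i\colon E_j\mapsto E_j-c_{ij}E_i$. When it is finite, $C$ is of Dynkin type and its root system is $\Phi(C)=\bigcup_iW(C)E_i$.

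The next fact on root systems is classical \cite{St, Hu}. We include the usual argument by height.

\begin{lem}\label{lem:roots}
If $\Delta$ is of Dynkin type, then so is $C$, and $\f$ induces a bijection $\Phi^+(\Delta)/G\rightarrow\Phi^+(C)$.
\end{lem}

\begin{proof}
The simple roots $\gamma_v$ with $v\in i$ are pairwise orthogonal. The product of their reflections is
$$w_i\colon x\longmapsto x-\sum_{v\in i}(x,\gamma_v)\gamma_v,$$
which commutes with $G$. Since $\sum_{v\in i}(\gamma_u,\gamma_v)=c_{ij}$ for $u\in j$, we have $\f w_i=r_i\f$. So the finite group $W'$ generated by the $w_i$ maps onto $W(C)$.

Let $\beta$ be a positive root that is not simple, and put $\overline\beta=\sum_{g\in G}g\beta$. Then $|G|(\beta,\overline\beta)=(\overline\beta,\overline\beta)>0$. As $\overline\beta$ is a nonnegative combination of the orbit sums $\sum_{v\in i}\gamma_v$, some $i$ satisfies $\sum_{v\in i}(\beta,\gamma_v)>0$. So $w_i\beta$ has smaller height than $\beta$. A positive root supported in $i$ is simple, so $\beta$ has a positive coordinate outside $i$. This coordinate is unchanged by $w_i$, whence $w_i\beta$ is positive. By induction, and because $w_i\gamma_v=-\gamma_v$ for $v\in i$, the set of all roots is $\bigcup_vW'\gamma_v$. Its image under $\f$ is $\Phi(C)$, and $\f$ preserves signs.

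Finally, let $\beta$ and $\beta'$ be roots with $\f(\beta)=\f(\beta')$. Take $w\in W'$ with $w\beta=\gamma_v$. Then $w\beta'$ is a root with $\f(w\beta')=\f(\gamma_v)$, so that $w\beta'=\gamma_{g(v)}$ for some $g$. Hence $\beta'=g\beta$.
\end{proof}

We use Gabriel's theorem in the following form, valid over any field \cite{Gab, BGP}; see also \cite[VIII]{ARS}. The map $\dimv\colon A\ind\rightarrow\Phi^+(\Delta)$ is bijective, and the indecomposable $A$-modules are the nonzero modules $\tau^{-k}Ae_v$ with $k\geq0$. In particular, each $A$-module is killed by a power of $\tau$.

The group $G$ acts on $A\ind$ by $M\mapsto g\otimes M$, where $g\otimes M$ is viewed as an $A$-submodule of $B\otimes_AM$. We have $\dimv(g\otimes M)=g(\dimv\, M)$. Moreover, $b\otimes(g\otimes m)\mapsto bg\otimes m$ induces an isomorphism $\Theta(g\otimes M)\simeq\Theta(M)$.

\begin{thm}\label{thm:Dynkin}
If $\Delta$ is of Dynkin type, then $\Theta$ and $\rkv$ induce bijections
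$$A\ind/G\longrightarrow H\ind\tlf\longrightarrow\Phi^+(C).$$
\end{thm}

\begin{proof}
\emph{Step 1: $\Theta$ preserves indecomposability.} For $v\in i$, we have $B\otimes_AAe_v=Be_v\simeq Be_{v_i}$. By (\ref{equ:Psi}), $\Psi(Be_{v_i})$ and $He_i$ represent the same functor. So $\Theta(Ae_v)\simeq He_i$, and (\ref{equ:tau}) gives
\begin{equation}\label{equ:key}
\Theta(\tau^{-k}Ae_v)\simeq\tau^{-k}He_i\qquad(k\geq0).
\end{equation}
The right side is indecomposable or zero. It is nonzero whenever $\tau^{-k}Ae_v$ is.

\emph{Step 2: each $Y\in H\ind\tlf$ is induced.} We first show that any locally free module has projective dimension at most one, a fact due to \cite{GLS}. Since $\overline\Delta$ is acyclic, such a module has a filtration whose factors are locally free and supported at a single vertex $i$. Each factor is a direct sum of copies of the locally free module of rank $E_i$. By Theorem~\ref{thm:cat}, the latter is $\Theta(S_{v_i})$, where $S_{v_i}$ is the simple $A$-module at $v_i$. So the fact follows from (\ref{equ:tau}).

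Consequently, Lemma~\ref{lem:tau}(1) applies to the functor $R$ and to each $\tau^kY$. We infer that $R(\tau^kY)\simeq\tau^kR(Y)$ for all $k\geq0$. The right side vanishes for large $k$, and then so does $\tau^kY$. For the largest $k$ with $\tau^kY\neq0$, this module is indecomposable projective, say $He_i$. By (\ref{equ:key}), $Y\simeq\tau^{-k}He_i\simeq\Theta(\tau^{-k}Ae_{v_i})$.

\emph{Step 3.} By Theorem~\ref{thm:cat} and the first two steps, $\Theta$ induces a surjection $A\ind/G\rightarrow H\ind\tlf$. Its composition with $\rkv$ is induced by $\f\circ\dimv$, and is a bijection onto $\Phi^+(C)$ by Gabriel's theorem and Lemma~\ref{lem:roots}. So both maps are bijective.
\end{proof}

Theorems~\ref{thm:cat} and \ref{thm:Dynkin} together prove Theorem~C.

\subsection{Endomorphism algebras}

For completeness, we add the remaining assertion of \cite[Theorem~7.8]{CW}, in which $\Delta$ is any acyclic quiver. The argument is that of Green's indecomposability theorem \cite{Green}, and is a condensed form of the one in \cite{CW}.

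\begin{prop}\label{prop:end}
Assume that $G$ is cyclic and that $\End_A(M)$ is local with residue field $\K$. Then $\End_H(\Theta(M))$ is local. If $\K$ is perfect, its residue field is $\K$.
\end{prop}

\begin{proof}
We work with the isomorphic algebra $\Gamma=\End_B(B\otimes_AM)$. By adjunction, it is $G$-graded with $\Gamma_g\simeq\Hom_A(M,g\otimes M)$. Consider its nilpotent ideal
$$I=\Gamma\cap\rad\End_A(B\otimes_AM).$$
If $\phi\in\Gamma_g$ restricts to a non-isomorphism $M\rightarrow g\otimes M$, then all its components $h\otimes M\rightarrow hg\otimes M$ are non-isomorphisms between indecomposable $A$-modules, so that $\phi\in I$.

Let $\rho$ generate the subgroup $\{g\in G\mid g\otimes M\simeq M\}$, of order $q$, and pick an invertible element $t\in\Gamma_\rho$. Then $\Gamma_g\subseteq I$ for $g\notin\langle\rho\rangle$, while $\Gamma_{\rho^r}=t^r\Gamma_1$ and $\Gamma_1\subseteq\K+I$. So $\Gamma/I$ is a nonzero quotient of $\K[T]/(T^q-\mu)$ for some $\mu\in\K$. Since $q$ is a power of $p$, the polynomial $T^q-\mu$ is a power of an irreducible one, which is linear if $\K$ is perfect. Both assertions follow.
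\end{proof}

We end with an example of type $G_2$.

\begin{exm}
Let ${\rm char}(\K)=3$, and let $\Delta$ be the quiver of type $D_4$ with arrows $\alpha_r\colon u_r\rightarrow w$ for $r\in\Z/3\Z$. Let $G=\langle\sigma\rangle$ be of order three, with $\sigma(\alpha_r)=\alpha_{r+1}$. Label the orbits of $w$ and $u_0$ by $1$ and $2$. Then
$$C=\begin{pmatrix}2&-1\\-3&2\end{pmatrix},\qquad D={\rm diag}(3,1),$$
and $H$ is given by an arrow $a\colon2\rightarrow1$ and a loop $\varepsilon$ at $1$ with $\varepsilon^3=0$. Choosing $\xi_w=\sigma$, $\alpha_a=\alpha_0$ and $g_a=1$, we find
$$e_1\Theta(M)=\K[\varepsilon]/(\varepsilon^3)\otimes e_wM,\qquad e_2\Theta(M)=e_{u_0}M\oplus e_{u_1}M\oplus e_{u_2}M,$$
where $a$ sends $m\in e_{u_r}M$ to $(1+\varepsilon)^{-r}\otimes\alpha_rm$. The twelve indecomposable $A$-modules fall into six $G$-orbits. By Theorem~\ref{thm:Dynkin}, their images are all the indecomposable $\tau$-locally free $H$-modules. The rank vectors are
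$$(1,0),\quad(0,1),\quad(1,1),\quad(1,2),\quad(1,3),\quad(2,3),$$
the positive roots of type $G_2$.
\end{exm}

\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten, and S.O. Smal{\o}, \emph{Representation Theory of Artin Algebras}, Cambridge Stud. Adv. Math. {\bf 36}, Cambridge Univ. Press, 1995.

\bibitem{BGP} I.N. Bernstein, I.M. Gelfand, and V.A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys {\bf 28} (1973), 17--32.

\bibitem{CW20} X.W. Chen and R. Wang, \emph{The finite EI categories of Cartan type}, J. Algebra {\bf 546} (2020), 62--84.

\bibitem{CW} X.W. Chen and R. Wang, \emph{Skew group categories, algebras associated to Cartan matrices and folding of root lattices}, arXiv:2102.08007.

\bibitem{CW24} X.W. Chen and R. Wang, \emph{Preprojective algebras, skew group algebras and Morita equivalences}, arXiv:2406.15049.

\bibitem{CH} K. Coulembier and E. Heng, \emph{A subcategory with remarkable homological properties via actions of tensor categories}, arXiv:2610.17646.

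\bibitem{Dem} L. Demonet, \emph{Skew group algebras of path algebras and preprojective algebras}, J. Algebra {\bf 323} (2010), 1052--1059.

\bibitem{Gab} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. {\bf 6} (1972), 71--103.

\bibitem{GLS} C. Geiss, B. Leclerc, and J. Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. {\bf 209} (2017), 61--158.

\bibitem{Green} J.A. Green, \emph{On the indecomposable representations of a finite group}, Math. Z. {\bf 70} (1959), 430--445.

\bibitem{Hu} A. Hubery, \emph{Quiver representations respecting a quiver automorphism: a generalisation of a theorem of Kac}, J. London Math. Soc. (2) {\bf 69} (2004), 79--96.

\bibitem{KKKMM} Y. Kimura, R. Koshio, Y. Kozakai, H. Minamoto, and Y. Mizuno, \emph{$\tau$-tilting theory and silting theory of skew group algebra extensions}, arXiv:2407.06711.

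\bibitem{Li} L. Li, \emph{A characterization of finite EI categories with hereditary category algebras}, J. Algebra {\bf 345} (2011), 213--241.

\bibitem{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Progr. Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem{RR} I. Reiten and C. Riedtmann, \emph{Skew group algebras in the representation theory of Artin algebras}, J. Algebra {\bf 92} (1985), 224--282.

\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
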